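\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, longtable}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ccl}[thm]{Conclusion}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\stk}[1]{\begin{array}{@{}l@{}}#1\end{array}}

\begin{document}

\title{\bf A short proof of the classification of the signed graphs
with two eigenvalues unequal to $\pm 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Haemers and Topcu classified the connected signed graphs whose adjacency matrix has
only two eigenvalues other than $\pm 1$.
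We give a short and self-contained proof of their theorem.
Apart from one family, such a signed graph has a pair of twins in every triangle,
and therefore arises from a bipartite graph by replacing vertices by cliques.
The remaining work is a computation with vectors in the plane.
\end{abstract}

\section{Introduction}

Let $G^\sigma$ be a {\em signed graph}, that is, a graph $G$ in which each edge has a
sign $\sigma(e)=\pm 1$.
Its adjacency matrix $A$ has the signs as entries for the edges, and zeros elsewhere.
The {\em negative} $G^{-\sigma}$ has matrix $-A$, and $G^\sigma$ is {\em unsigned}
if all edges are positive.
To {\em switch} a set of vertices is to multiply the corresponding rows and columns of
$A$ by $-1$.
This preserves the spectrum, and also the sign of each cycle (the product of the signs
of its edges).
Signed graphs related by switching and relabelling are {\em switching isomorphic}.
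See \cite{BCKW} for a survey.

Write $\SG$ for the class of signed graphs with at most two eigenvalues, counted with
multiplicity, different from $\pm 1$.
Cioab\u{a}, Haemers, Vermette and Wong \cite{CHVW} found the unsigned members of $\SG$.
Haemers and Topcu treated the disconnected, bipartite and complete members in \cite{HT1},
and finished the classification in \cite{HT2}.
According to \cite{HT3} the classification was obtained independently by Wang, Hou and
Li \cite{WHL}.
We have not been able to consult \cite{WHL}, so our comparisons are with \cite{HT2}.

The proof in \cite{HT2} starts from a maximum clique, which can be attached to the other
vertices in three formats.
It then goes through many subcases, using a list of forbidden subgraphs, determinants,
and the results of \cite{HT1}.
Here we prove the same theorem in a simpler way.
The main observation is that, outside one family, every triangle contains twins.
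This gives a single format for the whole matrix, in which $A^2-I$ can be written down
explicitly.
Three short cases remain.
The only forbidden subgraphs we need are cycles, and no earlier classification is used.

Several ingredients are taken from the papers above.
The use of interlacing and of the rank of $A^2-I$, and the way to verify the spectra,
come from \cite{CHVW}.
The first step of Proposition~\ref{triangle} is the rank argument that \cite{HT2} applies
to maximal cliques, and statements related to Lemma~\ref{classes}$(i)$ occur there as well.
For unsigned graphs, replacing vertices by cliques is a case of the mixed extensions
studied in \cite{H}.

For interlacing and equitable partitions see \cite{BH}.
We write $J$ and $O$ for all-ones and all-zeros blocks of any size, $\one_S$ for the
characteristic vector of a set $S$, and $\e_v$ for $\one_{\{v\}}$.
Furthermore $K_m=J-I_m$ (so $K_1=[\,0\,]$), and $R_{2m}$ is the adjacency matrix of $m$
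disjoint positive edges.

\section{Main result}

The numbering of the matrices is that of \cite{HT2}, and exponents denote multiplicities.

\begin{thm}[Haemers and Topcu]\label{main}
Let $G^\sigma\in\SG$ be connected and not complete.
Then one of $G^\sigma$ and $G^{-\sigma}$ is switching isomorphic with an unsigned member
of $\SG$, or with one of the signed graphs $A_1,\ldots,A_{19}$ below.
Each of these has the stated spectrum, and so belongs to $\SG$.
\end{thm}

{\small
\begin{longtable}{@{}lll@{}}
matrix & parameters & spectrum\\ \hline\\[-6pt]
\endhead
$A_1=\mat{K_m&J\\ J&-R_{2\ell}}$ & $m,\ell\geq 2$ &
$-1^{m+\ell-2},\,1^\ell,\,\half(m-2\pm\sqrt{m^2+8m\ell})$\\[8pt]
$A_2=\mat{R_{2m}&J\\ J&-R_{2\ell}}$ & $m,\ell\geq 2$ &
$-1^{m+\ell-1},\,1^{m+\ell-1},\,\pm\sqrt{4m\ell+1}$\\[8pt]
$A_3=\mat{K_m&J&J&O\\ J&K_1&J&-J\\ J&J&K_1&J\\ O&-J&J&-K_\ell}$ & $m,\ell\geq 1$ &
$-1^m,\,1^\ell,\,m+1,\,-\ell-1$\\[14pt]
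$A_4=\mat{K_m&J&J&O\\ J&-K_\ell&O&J\\ J&O&R_2&O\\ O&J&O&-R_2}$ & $m,\ell\geq 1$ &
$-1^{m+1},\,1^{\ell+1},\,\half(m-\ell\pm\sqrt{(m+\ell+2)^2+4m\ell})$\\[14pt]
$A_5=\mat{K_m&J&J\\ J&K_\ell&O\\ J&O&-K_k}$ &
$k\geq 2,\ (m,\ell)=\stk{(3,8)\\ (4,6)\\ (6,5)}$ &
$\stk{-1^9,\,1^k,\,\half(9-k\pm\sqrt{k^2+26k+121})\\
-1^8,\,1^k,\,\half(8-k\pm\sqrt{k^2+28k+100})\\
-1^9,\,1^k,\,\half(9-k\pm\sqrt{k^2+38k+121})}$\\[18pt]
$A_6=\mat{K_m&J&J\\ J&-K_\ell&O\\ J&O&R_{2k}}$ &
$m\geq 1,\ (\ell,k)=\stk{(3,4)\\ (4,3)}$ &
$\stk{-1^{m+4},\,1^5,\,\half(m-1\pm\sqrt{m^2+42m+9})\\
-1^{m+3},\,1^5,\,\half(m-2\pm\sqrt{m^2+40m+16})}$\\[14pt]
$A_7=\mat{R_{2m}&J&J\\ J&K_\ell&O\\ J&O&-R_{2k}}$ &
$m\geq 1,\ (\ell,k)=\stk{(3,3)\\ (4,2)}$ &
$\stk{-1^{m+4},\,1^{m+3},\,\half(1\pm 3\sqrt{8m+1})\\
-1^{m+4},\,1^{m+2},\,1\pm 2\sqrt{4m+1}}$\\[14pt]
$A_8=\mat{R_2&J&J&O\\ J&-K_m&O&J\\ J&O&K_1&O\\ O&J&O&-R_4}$ & $m\geq 1$ &
$-1^3,\,1^{m+2},\,\half(1-m\pm\sqrt{m^2+22m+9})$\\[14pt]
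$A_9=\mat{R_{2m}&J&J&O\\ J&R_2&O&J\\ J&O&-R_2&O\\ O&J&O&K_1}$ & $m\geq 1$ &
$-1^{m+2},\,1^{m+1},\,\half(1\pm\sqrt{32m+9})$\\[14pt]
$A_{10}=\mat{K_m&J&O&O\\ J&O&J&K_\ell\\ O&J&-K_m&O\\ O&K_\ell&O&O}$ &
$(m,\ell)=(3,4),\ (4,3)$ & $-1^6,\,1^6,\,\pm 6$\\[14pt]
$A_{11}=\mat{K_m&J&J&O\\ J&-K_m&O&J\\ J&O&O&K_\ell\\ O&J&K_\ell&O}$ &
$(m,\ell)=\stk{(3,4)\\ (4,3)}$ &
$\stk{-1^6,\,1^6,\,\pm 3\sqrt{5}\\ -1^6,\,1^6,\,\pm 2\sqrt{13}}$\\[14pt]
$A_{12}=\mat{K_m&J&J&O\\ J&-K_\ell&O&J\\ J&O&K_k&J\\ O&J&J&-K_j}$ &
$(m,\ell,k,j)=\stk{(6,3,3,6)\\ (6,6,3,3)\\ (6,4,3,4)\\ (4,4,4,4)}$ &
$\stk{-1^8,\,1^8,\,\pm 10\\ -1^8,\,1^8,\,\pm\sqrt{109}\\
-1^8,\,1^7,\,\half(1\pm 3\sqrt{41})\\ -1^7,\,1^7,\,\pm 9}$\\[24pt]
$A_{13}=\mat{K_m&J&O&O\\ J&-R_{2\ell}&J&J\\ O&J&-K_4&O\\ O&J&O&K_1}$ &
$(m,\ell)=\stk{(6,2)\\ (5,3)}$ &
$\stk{-1^7,\,1^6,\,\half(1\pm\sqrt{241})\\ -1^7,\,1^7,\,\pm 6\sqrt{2}}$\\[14pt]
$A_{14}=\mat{K_m&J&O\\ J&-R_{2\ell}&J\\ O&J&-R_4}$ &
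$(m,\ell)=\stk{(6,2)\\ (5,3)}$ &
$\stk{-1^7,\,1^5,\,1\pm 2\sqrt{13}\\ -1^7,\,1^6,\,\half(1\pm\sqrt{249})}$\\[14pt]
$A_{15}=\mat{K_m&J&J&O\\ J&-K_\ell&O&J\\ J&O&R_{2k}&J\\ O&J&J&-R_{2j}}$ &
$(m,\ell,k,j)=\stk{(3,3,3,3)\\ (4,3,3,2)\\ (4,4,2,2)}$ &
$\stk{-1^8,\,1^8,\,\pm\sqrt{85}\\ -1^8,\,1^7,\,\half(1\pm\sqrt{313})\\
-1^7,\,1^7,\,\pm\sqrt{73}}$\\[18pt]
$A_{16}=\mat{R_2&J&J&O\\ J&-R_2&O&J\\ J&O&O&I_3\\ O&J&I_3&O}$ & &
$-1^4,\,1^4,\,\pm\sqrt{17}$\\[14pt]
$A_{17}=\mat{R_2&J&J&J&O&O\\ J&-R_2&O&O&J&J\\ J&O&R_2&O&J&O\\ J&O&O&K_1&O&O\\
O&J&J&O&-R_2&O\\ O&J&O&O&O&K_1}$ & & $-1^4,\,1^4,\,\pm 2\sqrt{5}$\\[22pt]
$A_{18}=\mat{K_m&J&J&O\\ J&-R_{2\ell}&O&J\\ J&O&K_1&O\\ O&J&O&-R_2}$ &
$(m,\ell)=\stk{(4,3)\\ (3,4)}$ &
$\stk{-1^6,\,1^5,\,\half(1\pm\sqrt{177})\\ -1^6,\,1^6,\,\pm 3\sqrt{5}}$\\[14pt]
$A_{19}=\mat{R_2&J&J&J&O\\ J&-K_m&O&O&J\\ J&O&R_{2\ell}&O&J\\ J&O&O&K_1&O\\
O&J&J&O&-R_2}$ & $(m,\ell)=\stk{(3,3)\\ (4,2)}$ &
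$\stk{-1^6,\,1^6,\,\pm 2\sqrt{10}\\ -1^5,\,1^6,\,\half(-1\pm 3\sqrt{17})}$
\end{longtable}}

\begin{proof}[Proof of the spectra]
The blocks of each matrix $A$ form an equitable partition, with a quotient matrix $Q$ of
order $t$, say.
On the vectors that sum to zero on every part, $A$ acts as a symmetric signed permutation
matrix, so there its eigenvalues are $\pm 1$.
Next, $Q$ has $t-2$ eigenvalues $\pm 1$.
This is trivial for $A_1$ and $A_2$.
For $A_5$, $A_6$, $A_7$ and $A_{12},\ldots,A_{15}$ it follows from Lemma~\ref{join},
whose conditions are the equations that define the parameters in Section~\ref{sJ}.
For the other matrices, $Q$ has the following eigenvectors.
\[
\begin{array}{lll}
 & \mbox{eigenvalue } 1 & \mbox{eigenvalue } {-1}\\ \hline
A_3 & (0,-\ell,\ell,2) & (2,-m,-m,0)\\
A_4 & (0,2,-\ell,\ell) & (2,0,-m,-m)\\
A_8 & (m,-2,2m,-m) & (2,0,-4,-1)\\
A_9 & (1,-m,m,-2m) & (0,1,-1,-2)\\
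A_{10} & (-\frac{\ell}{m-2},1,\frac{\ell}{m},\ell-1) &
(-\frac{\ell}{m},1,\frac{\ell}{m-2},1-\ell)\\
A_{11} & (1-\ell,1,0,m) & (1,\ell-1,-m,0)\\
A_{16} & (-3,3,-2,4) & (3,3,-4,-2)\\
A_{17} & (0,1,-1,0,0,2),\ (1,0,-1,2,-1,0) & (1,0,0,-2,-1,0),\ (0,1,-1,0,1,-2)\\
A_{18} & (\ell,1-m,12,\ell-12) & (2,0,-2m,-m)\\
A_{19} & (\ell,0,-1,2\ell,-\ell) & (1,0,0,-2,-1),\ (0,2,2-m,0,m-2)
\end{array}
\]
The last two eigenvalues of $Q$ now follow from the traces of $Q$ and $Q^2$, and the
multiplicities of $\pm 1$ from the order of $A$ and $\mathrm{trace}(A)=0$.
\end{proof}

The table corrects some misprints in the spectra in the arXiv version of \cite{HT2}.
One concerns $A_7$ and was noted in \cite{HT3}.
For $A_{12}$ the first two spectra are interchanged there, and the third is that of
$-A_{12}$.
The following sections show that no signed graph is missing from the list.

\section{Preliminaries}

From now on $G^\sigma\in\SG$ is connected and not complete, with adjacency matrix $A$.
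It has an induced path on three vertices, which has eigenvalues $\pm\sqrt{2}$.
By interlacing, $A$ has one eigenvalue $r>1$ and one eigenvalue $s<-1$.
So $M=A^2-I$ is positive semi-definite of rank $2$, and we can choose for each vertex $v$
a vector $\z_v\in\mathbb{R}^2$ such that
\[
M_{uv}=\z_u\cdot\z_v \quad\mbox{for all } u,v .
\]
No $\z_v$ is zero.
Indeed, $M_{vv}=0$ means that $v$ has degree $1$, and then $M_{vw}=\pm 1$ for a vertex $w$
at distance $2$ from $v$, which is impossible if $\z_v=\zero$.
Therefore, whenever $M_{xy}=0$, the vectors $\z_x$ and $\z_y$ form an orthogonal basis of
the plane, and
\begin{equation}\label{pars}
M_{uv}=\frac{M_{ux}M_{vx}}{M_{xx}}+\frac{M_{uy}M_{vy}}{M_{yy}}
\quad\mbox{for all } u,v .
\end{equation}

\begin{lem}\label{cycles}
An induced subgraph of $G^\sigma$ without triangles is bipartite, and can be switched so
that all its edges are positive.
\end{lem}

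\begin{proof}
A negative cycle of length $k\geq 4$ has the double eigenvalue $2\cos(\pi/k)>1$.
By interlacing it is not induced in $G^\sigma$ or in $G^{-\sigma}$.
So every induced cycle of length at least $4$ in $G^\sigma$ is positive and even.
A shortest odd cycle and a shortest negative cycle are induced, hence the subgraph has
neither.
Now switch so that a spanning forest is positive.
\end{proof}

The next lemma is a standard property of quadratic forms with one positive square.

\begin{lem}\label{dep}
Suppose $\mathbf{f}$ and $\mathbf{g}$ are independent vectors with
$\mathbf{f}^\top(A-I)\mathbf{f}\geq 0$, $\mathbf{g}^\top(A-I)\mathbf{g}\geq 0$ and
$\mathbf{f}^\top(A-I)\mathbf{g}=0$.
Then $(A-I)\mathbf{f}$ and $(A-I)\mathbf{g}$ are dependent.
\end{lem}

\begin{proof}
Some nonzero combination $\mathbf{h}$ of $\mathbf{f}$ and $\mathbf{g}$ is orthogonal to
the eigenvector for $r$.
On that invariant hyperplane $A-I$ is negative semi-definite, whereas
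$\mathbf{h}^\top(A-I)\mathbf{h}\geq 0$.
Hence $(A-I)\mathbf{h}=\zero$.
\end{proof}

\section{Triangles}

We call two distinct vertices {\em positive twins} if their columns in $A+I$ are equal or
opposite, and {\em negative twins} if this holds in $A-I$.
These notions are invariant under switching.
Twins are adjacent and have the same further neighbors.
Every triangle through positive twins is positive, and every triangle through negative
twins is negative.

\begin{prp}\label{triangle}
If some triangle contains no twins, then $G^\sigma$ or its negative is switching
isomorphic with $A_3$.
\end{prp}

\begin{proof}
We may assume that the three edges of the triangle $T$ are positive.
Let $L$ be the submatrix of $A$ with rows in $T$ and columns outside $T$.
The principal submatrix of $M$ on $T$ is $J+LL^\top$, so $[\,\one\ L\,]$ has rank at
most $2$.
The rows of $L$ are distinct because $T$ contains no twins.
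So $L$ has a nonconstant column $\mathbf{k}$, all columns are combinations of $\one$ and
$\mathbf{k}$, and the entries of $\mathbf{k}$ are distinct.
Order $T=\{u,v,w\}$ so that $\mathbf{k}=(-1,1,0)^\top$.
After switching, each column of $L$ is $\zero$, $\one$ or $\mathbf{k}$.
Let $U$ consist of $w$ and the vertices with column $\one$, and let $W$ be the set of
vertices with column $\mathbf{k}$.
Then $(A-I)(\e_v+\e_u)=2\cdot\one_U$ and $(A+I)(\e_v-\e_u)=2\cdot\one_W$.
So $\mathbf{p}=\half(\z_v+\z_u)$ and $\mathbf{q}=\half(\z_v-\z_u)$ satisfy
\[
\z_x\cdot\mathbf{p}=((A+I)\one_U)_x ,\qquad \z_x\cdot\mathbf{q}=((A-I)\one_W)_x
\]
for every vertex $x$.
Taking $x=u,v$ gives $\mathbf{p}\cdot\mathbf{q}=0$, $\|\mathbf{p}\|^2=|U|$ and
$\|\mathbf{q}\|^2=|W|$.
Now let $x\in U\cup W$, and let $a$ and $b$ count the vertices of $U$ and of $W$ that are
equal or adjacent to $x$.
As $x$ is also adjacent to $u$ and $v$,
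\[
a+b\ \leq\ \deg(x)-1=\|\z_x\|^2
=\frac{(\z_x\cdot\mathbf{p})^2}{|U|}+\frac{(\z_x\cdot\mathbf{q})^2}{|W|}
\ \leq\ \frac{a^2}{|U|}+\frac{b^2}{|W|}\ \leq\ a+b .
\]
Equality holds throughout.
So $x$ has no neighbors outside $U\cup W\cup\{u,v\}$, and $a\in\{0,|U|\}$,
$b\in\{0,|W|\}$, $|\z_x\cdot\mathbf{p}|=a$, $|\z_x\cdot\mathbf{q}|=b$.
It follows that $U$ is a clique with positive edges and $W$ a clique with negative edges.
If $x\in W$ then $x$ is not adjacent to $w$, so $a=0$.
Since $G^\sigma$ is connected, $A=A_3$.
\end{proof}

\section{The format}

Assume from here on that every triangle contains twins.
No vertex has both a positive and a negative twin, for the two or three vertices involved
would lie in a triangle that is both positive and negative.
So being equal or twins is an equivalence relation.
Switch so that twins have equal columns in $A+I$ or $A-I$.
Then each class is a {\em single} vertex, a {\em positive class} with matrix $K_c$, or a
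{\em negative class} with matrix $-K_c$ ($c\geq 2$), and each block between two classes
is $O$ or $\pm J$.
A set of representatives of the classes contains no twins, hence no triangle.
We apply Lemma~\ref{cycles} to it, switching whole classes, and obtain a partition of the
vertices into two {\em sides} $X$ and $Y$ such that
\[
A=\begin{bmatrix}A_X&B\\ B^\top&A_Y\end{bmatrix},
\]
where $B$ is a $(0,1)$-matrix, and the components of $A_X$ and $A_Y$ are the classes.

This format has two symmetries.
We may interchange $X$ and $Y$, and we may {\em reflect}, that is, replace $A_X$ and
$A_Y$ by $-A_X$ and $-A_Y$.
Reflecting is the same as taking the negative and switching $X$.
If there is no negative class then $A$ is unsigned, and if there is no positive class
then its reflection is unsigned.
So {\em we assume that classes of both signs occur}.

Let $X^+$, $X^-$ and $X^0$ be the unions of the positive classes, the negative classes
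and the single vertices in $X$, and similarly for $Y$.
For a vertex $v$, let $C_v$ be its class, let $\delta_v=\pm(|C_v|-1)$ be its row sum in
$A_X$ or $A_Y$, and let $N(v)$ be its set of neighbors on the other side.
The set $N(v)$ is a union of classes and depends only on $C_v$.
It is nonempty because $G^\sigma$ is connected and not complete.
Squaring $A$ gives
\begin{equation}\label{M}
\begin{array}{ll}
M_{vv}=|N(v)|+|\delta_v|-1, & \\[2pt]
M_{uv}=|N(u)\cap N(v)| & \mbox{if $u,v$ are in different classes on the same side},\\[2pt]
M_{xy}=A_{xy}(\delta_x+\delta_y) & \mbox{if $x\in X$ and $y\in Y$}.
\end{array}
\end{equation}
In particular, distinct single vertices $u$ and $v$ have $N(u)\neq N(v)$, since otherwise
$\|\z_u-\z_v\|^2=-2$.

\begin{lem}\label{classes}
Let $v\in X^+$.
\\
$(i)$ $X^+$ is one class or consists of disjoint edges, and $N(u)=N(v)$ for all
$u\in X^+$.
\\
$(ii)$ If $y\in Y\setminus N(v)$ and $x\in N(y)$, then $|C_v|=2$,
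$\delta_x,\delta_y\leq 0$, $N(y)=C_x$ and $N(x)=N(v)\cup C_y$.
\\
By symmetry the same holds with the sides interchanged, or with the signs reversed.
\end{lem}

\begin{proof}
We use Lemma~\ref{dep} with $\mathbf{f}=\one_{C_v}$, for which
\[
(A-I)\mathbf{f}=(|C_v|-2)\one_{C_v}+|C_v|\one_{N(v)}\neq\zero .
\]
In $(i)$, for $u\in X^+\setminus C_v$, take $\mathbf{g}=\one_{C_u}$.
In $(ii)$ take $\mathbf{g}=\e_x+\e_y$.
In both cases $(A-I)\mathbf{g}$ vanishes on $C_v$, and
$\mathbf{g}^\top(A-I)\mathbf{g}\geq 0$.
Moreover $(A-I)\mathbf{g}\neq\zero$ (in $(ii)$ because $x$ and $y$ are not twins).
So $(A-I)\mathbf{f}$ and $(A-I)\mathbf{g}$ have the same support.
Hence $|C_v|=2$, and this support is $N(v)$.
This proves $(i)$.
In $(ii)$ we find, for $w\neq x,y$, that $A_{wx}+A_{wy}\neq 0$ if and only if
$w\in N(v)$.
For $w\in X$ this says that $N(y)=C_x$ and $\delta_x\leq 0$.
For $w\in C_y$ it says that $\delta_y\leq 0$, and for $w\in Y\setminus C_y$ that
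$N(x)\setminus C_y=N(v)$.
\end{proof}

There are now three cases: $B$ has no zeros, $B$ has a zero involving a vertex that is
not single, or $B$ has zeros only between single vertices.
In each case we determine $A$ up to the two symmetries.

\section{The case $B=J$}\label{sJ}

Here $|X^0|,|Y^0|\leq 1$.
The nonempty sets among $X^+,X^0,X^-,Y^+,Y^0,Y^-$ are the {\em parts} of an equitable
partition.
Let $t$ be their number, $Q$ the quotient matrix, and $\delta_P$ the value of $\delta$ on
a part $P$.
For a side $Z$ we define
\[
f(Z)=\sum_{P\subseteq Z}\frac{|P|}{1-\delta_P},\qquad
g(Z)=\sum_{P\subseteq Z}\frac{|P|}{1+\delta_P},
\]
with value $\infty$ if a denominator vanishes.
Reflection interchanges $f$ and $g$.
The following lemma uses only the block structure of $A$.

\begin{lem}\label{join}
The matrix $Q$ has eigenvalue $1$ if and only if $f(X)f(Y)=1$, where $0\cdot\infty$
counts as $1$.
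This eigenvalue is then simple.
The same holds for $-1$ and $g$.
\end{lem}

\begin{proof}
Consider a vector $\mathbf{h}$ with value $h_P$ on $P$, and with sums $\alpha$ over $X$
and $\beta$ over $Y$.
Then $A\mathbf{h}=\mathbf{h}$ means that $(1-\delta_P)h_P=\beta$ for $P\subseteq X$ and
$(1-\delta_P)h_P=\alpha$ for $P\subseteq Y$.
At most one part on each side has $\delta_P=1$, so $(\alpha,\beta)$ determines
$\mathbf{h}$.
The equations for $X$ are solvable precisely when $\alpha=f(X)\beta$, to be read as
$\beta=0$ if $f(X)=\infty$.
Likewise those for $Y$ are solvable when $\beta=f(Y)\alpha$.
These two lines in the $(\alpha,\beta)$-plane coincide if $f(X)f(Y)=1$, and otherwise meet
only in the origin.
For $-1$, reflect.
\end{proof}

Let $\kappa(Z)$ be the number of classes in $Z^0\cup Z^-$.
Each of them contributes $1$ to $f(Z)$, so
\[
f(Z)=\kappa(Z)\ \mbox{ if } Z^+=\emptyset,\qquad
f(Z)=\kappa(Z)-\frac{m}{m-2}\ \mbox{ if the classes in $Z^+$ have order $m$}.
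\]
If $t=2$ we may take $X=X^+$ and $Y=Y^-$.
As $G^\sigma$ is not complete, we get $A_1$ or $A_2$.
Let $t\geq 3$.
At least $t-2$ eigenvalues of $Q$ are $\pm 1$, so $t\leq 4$ by Lemma~\ref{join}.
We may assume that $f(X)f(Y)=1$, and if $t=4$ then also $g(X)g(Y)=1$.

\subsection{Positive classes on one side}\label{oneside}

Say $Y^+=\emptyset$, and let $m$ be the order of the classes in $X^+$.
Then $f(Y)=\kappa(Y)\geq 1$, so $m\geq 3$ and $2/(m-2)+1/\kappa(Y)=\kappa(X)-1$.
The solutions are
\[
(m,\kappa(X),\kappa(Y))=(3,4,1),\ (4,3,1),\ (5,2,3),\ (6,2,2).
\]
Since $\kappa(X)\geq 2$, we have $X^-\neq\emptyset$.
If $t=3$, then $X^-$ consists of $\kappa(X)$ edges and $Y$ is one part.
The first two solutions give the reflection of $A_6$, and the last two give $A_{14}$.

Let $t=4$.
The contribution of $Y^0$ to $g(Y)$ is $1$, and that of $Y^-$ is $\infty$ or less
than $-1$.
So $g(Y)\neq 0$.
Hence $g(X)\neq\infty$, and $X^-$ is one class of order $c\geq 3$.
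This forces $\kappa(X)=2$ and $X^0\neq\emptyset$.
So $Y$ is one part, consisting of $\kappa(Y)\geq 2$ negative edges.
Now $g(Y)=\infty$, hence $0=g(X)=2-c/(c-2)$.
Thus $c=4$, and we get $A_{13}$.

\subsection{Positive classes on both sides}

If $t=3$, we may take $X=X^+\cup X^-$ and $Y=Y^+$.
Let the classes in $X^+$ and $Y^+$ have orders $\ell$ and $m$.
Since $f(Y)\neq 0$ we have $\ell\geq 3$, and the equation becomes
$\kappa(X)=2/(\ell-2)+2/m$.
For $m=2$ we find $(\ell,\kappa(X))=(3,3)$ or $(4,2)$, which is $A_7$.
For $m\geq 3$ we find $\kappa(X)=1$ and $(m-2)(\ell-4)=4$, which is $A_5$.

Let $t=4$.
If $X^-$ or $Y^-$ is empty, then reflection brings us back to Section~\ref{oneside}.
So the parts are $X^+,Y^-,Y^+,X^-$.
Suppose first that they are cliques of orders $m,\ell,k,j\geq 3$, respectively.
Then $f(X)=-2/(m-2)$, and so on, and the two equations read
$(m-2)(k-2)=4=(\ell-2)(j-2)$.
Up to symmetry these are the four cases of $A_{12}$.
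Otherwise we may assume that $Y^+$ consists of $k\geq 1$ edges.
Then $f(Y)=\infty$, so $f(X)=0$.
This means that $X^+$ is a clique of order $m$ and $X^-$ consists of $j$ edges, where
$(m,j)=(3,3)$ or $(4,2)$.
Now $g(X)=\infty$, so in the same way $Y^-$ is a clique of order $\ell$, where
$(\ell,k)=(3,3)$ or $(4,2)$.
Up to symmetry these are the three cases of $A_{15}$.

\begin{ccl}\label{c1}
If $B=J$, then $A$ is one of $A_1$, $A_2$, $A_5$, $A_6$, $A_7$, $A_{12}$, $A_{13}$,
$A_{14}$, $A_{15}$.
\end{ccl}

\section{A zero of $B$ at a vertex that is not single}

We may assume that $v\in X^-$ and $y\in Y$ are nonadjacent.
Take $x\in N(y)$, and put $D=N(v)$, $d=|D|$, $p=|C_x|$ and $q=|C_y|$.
By Lemma~\ref{classes}, $X^-$ consists of $j\geq 1$ edges, each of $C_x$ and $C_y$ is
positive or single, $N(y)=C_x$, and $N(x)=D\cup C_y$.
From (\ref{M}) we get
\[
M_{vy}=0,\quad M_{vv}=d,\quad M_{yy}=p+q-2>0,\qquad
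M_{wv}=\delta_w-1,\quad M_{wy}=p\quad (w\in D).
\]
We have $Y=D\cup C_y$.
Indeed, for any other $y'\in Y$ the set $N(y')$ would be one class, different from $C_x$,
and $\z_{y'}$ would be orthogonal to both $\z_v$ and $\z_y$.
Next we determine $U=X\setminus(X^-\cup C_x)$.

\begin{lem}\label{U}
If $U\neq\emptyset$, then $D$ consists of a positive and a negative edge, and $U$ is one
vertex $u$, for which $N(u)$ is that negative edge.
\end{lem}

\begin{proof}
Let $u\in U$.
Then $\delta_u\geq 0$, $N(u)\subseteq D$ and $M_{uy}=0$.
So $\z_u=\tau\z_v$ with $\tau=|N(u)|/d$, and (\ref{M}) gives
\[
(1-\tau)|N(u)|=1-\delta_u,\qquad
A_{uw}(\delta_u+\delta_w)=\tau(\delta_w-1)\quad (w\in D).
\]
If $\tau=1$, these equations give $\delta_u=1$ and $\delta_u=-1$, respectively.
So $\tau<1$, $\delta_u=0$ and $|N(u)|(d-|N(u)|)=d$, whence $|N(u)|=2$ and $d=4$.
The second equation now gives $\delta_w=-1$ on $N(u)$, and $\delta_w=1$ on the rest
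of $D$.
This determines $N(u)$, and hence $u$.
\end{proof}

If $w\in D$ has no neighbor in $U$, then $|N(w)|=2j+p$.
Expanding $M_{ww}$ by (\ref{pars}) in the basis $\z_v,\z_y$ gives
\begin{equation}\label{gamma}
2j+|\delta_w|-1-\frac{(\delta_w-1)^2}{d}=\gamma,
\quad\mbox{where}\quad \gamma=\frac{p^2}{p+q-2}-p=\frac{p(2-q)}{p+q-2}.
\end{equation}
Note that $\gamma=p/(p-1)\leq 2$ if $q=1$, that $\gamma=0$ if $q=2$, and that $\gamma<0$
otherwise.

\subsection{$D$ contains a positive class}

Take $w$ in such a class.
Since $0\leq\delta_w-1<d$, equation (\ref{gamma}) gives $\gamma\geq 2j$, with equality
only if $\delta_w=1$.
Therefore $\gamma=2$, $(j,p,q)=(1,2,1)$, and $Y^+$ consists of $i\geq 1$ edges.
If $U\neq\emptyset$ we get $A_{17}$, and if $D=Y^+$ we get $A_9$.
Otherwise (\ref{gamma}) applies to each further class of $D$, and shows that its order
$c$ satisfies $c-2=c^2/d$.
So $c\geq 3$, there is just one such class, and $d=2i+c$.
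Then $(c-2)(i-1)=2$, and we get $A_{19}$.

\subsection{$D$ contains no positive class}

Now $U=\emptyset$, and for a class of order $c$ in $D$ equation (\ref{gamma}) reads
$\gamma=2j+c-2-c^2/d$.
If $D$ is one class, then $\gamma=2j-2$.
So either $(j,q)=(1,2)$, which gives $A_4$, or $(j,p,q)=(2,2,1)$, which gives $A_8$.

Suppose $w,w'\in D$ lie in different classes, of orders $c$ and $c'$.
Expanding $M_{ww'}=2j+p$ by (\ref{pars}) gives $\gamma=2j-cc'/d$, hence
$c(c-c')=d(c-2)$.
For $c=1$ this would mean $c'=d+1$.
So $D$ has no single vertex, and therefore consists of $i\geq 2$ negative edges.
Then $\gamma=2j-2/i\geq 1$, which forces $q=j=1$ and $(p-2)(i-2)=2$.
This is $A_{18}$.

\begin{ccl}\label{c2}
If $B$ has a zero at a vertex that is not single, then $A$ is one of $A_4$, $A_8$, $A_9$,
$A_{17}$, $A_{18}$, $A_{19}$.
\end{ccl}

\section{Zeros of $B$ only between single vertices}

Finally, let $B\neq J$, with all zeros in the submatrix $B_0$ on $X^0\times Y^0$.
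By (\ref{M}), the vectors $\z_x$ with $x\in X^0$ lie on one line through the origin, and
the vectors $\z_y$ with $y\in Y^0$ lie on the perpendicular line.
We may assume that there is a vertex $u\in X\setminus X^0$.
Since $\z_u\cdot\z_y=\delta_u\neq 0$, the vector $\z_y$ is the same for all $y\in Y^0$.
If $x\in X^0$ has degree $d$, then the component of $\z_u$ in the direction of $\z_x$ is
$d/\sqrt{d-1}$.
This is positive and strictly increasing for $d\geq 2$, so $\z_x$ is also the same for
all $x\in X^0$.
Put $\xi=M_{xx}$ and $\eta=M_{yy}$.

It follows that $B_0$ has constant row sums and constant column sums.
Recall that its rows are distinct, and so are its columns.
Let $h\geq 1$ be the number of zeros in a row, so that $|Y|=\xi+1+h$.
If $h=1$, then $B_0=K_\ell$ for some $\ell$, after reordering.

For $u\in X\setminus X^0$ we have $M_{ux}=\xi+1$ and $M_{uy}=\delta_u$, and for
$w\in Y\setminus Y^0$ we have $M_{wx}=\delta_w$ and $M_{wy}=\eta+1$.
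Expanding $M_{uu}$ and $M_{uw}$ by (\ref{pars}) gives
\begin{equation}\label{last}
h+|\delta_u|-2=\frac{1}{\xi}+\frac{\delta_u^2}{\eta},\qquad
\frac{\delta_w}{\xi}+\frac{\delta_u}{\eta}=0 .
\end{equation}
So $\delta_u$ and $\delta_w$ have opposite signs.
Hence there is one positive and one negative part, on which $\delta$ takes the values $a$
and $-b$, say.
We may assume that these parts are $X^+$ and $X^-$, or $X^+$ and $Y^-$.

\subsection{The parts $X^+$ and $X^-$}

Expanding $M_{uu'}=|Y|$ for $u\in X^+$ and $u'\in X^-$ gives $h-1=1/\xi-ab/\eta<1$.
So $h=1$, $\eta=\xi ab$, $B_0=K_\ell$ and $\xi=\ell-2$.
The first equation of (\ref{last}), for $u$ and for $u'$, becomes
$\xi b(a-1)=a+b=\xi a(b-1)$.
Hence $a=b$ and $\xi(a-1)=2$.
So $X^+$ and $X^-$ are cliques of order $m=a+1\geq 3$ with $(m-2)(\ell-2)=2$.
This is $A_{10}$.

\subsection{The parts $X^+$ and $Y^-$}

Here (\ref{last}) gives $\xi a=\eta b$.
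If $h=1$, then $B_0=K_\ell$.
The first equation of (\ref{last}) and its counterpart for $Y^-$ become
$\xi(a-1)=1+ab=\eta(b-1)$, whence $a=b\geq 2$.
So $X^+$ and $Y^-$ are cliques of order $m=a+1$, and $\xi=m+\ell-2$.
Substitution gives $(m-2)(\ell-2)=2$, which is $A_{11}$.

If $h\geq 2$, then $B_0$ has two distinct columns, so its row and column sums are
positive.
Therefore $\xi\geq|Y^-|\geq 2$ and $\eta\geq|X^+|\geq a+1$, and
\[
0\leq h-2=\frac{1}{\xi}+\frac{a^2}{\eta}-a\leq\frac{1}{2}-\frac{a}{a+1}\leq 0 .
\]
Equality forces $h=|X^+|=|Y^-|=2$, and all row and column sums of $B_0$ to be $1$.
So $B_0=I_3$ after reordering, and we get $A_{16}$.

\begin{ccl}\label{c3}
If $B\neq J$ has zeros only between single vertices, then $A$ is $A_{10}$, $A_{11}$ or
$A_{16}$.
\end{ccl}

\section{Recapitulation}

A triangle without twins leads to $A_3$.
If there is no such triangle, then up to switching and taking the negative $G^\sigma$ is
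unsigned, or it is covered by one of Conclusions~\ref{c1}, \ref{c2} and~\ref{c3}.
These account for the other eighteen matrices, and Theorem~\ref{main} is proved.

\end{document}
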